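# Damping of hard bosonic and fermionic excitations in strongly coupled $\mathcal N=4$ plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large wavenumber behavior of quasinormal modes near the lightcone for every type of field in type IIB supergravity on the AdS$_5$ black brane, including fermions and massive fields of spin up to two. Each independent component of the dual operator contributes one tower of modes, with a $q^{-1/3}$ correction to the lightlike dispersion relation. The coefficients are half the levels of a radial quartic oscillator, and depend on the field only through the collinear twist of that component. As an application, we find the order $\lambda^{-3/2}$ correction in all three stress-energy channels and show that it reduces the damping of each mode.

## I. Introduction

Strongly coupled $\mathcal N=4$ supersymmetric Yang-Mills (SYM) plasma absorbs most disturbances in a time of order $1/T$. Disturbances of large wavenumber $q$ which lie close to the lightcone survive much longer. In the dual geometry they are quasinormal modes (QNMs) localized near the boundary, whose frequencies were first estimated for scalar fields by Festuccia and Liu [1]. For helicity $\pm2$ metric perturbations, Fuini, Uhlemann and Yaffe [2] derived
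$$
\omega_n(q)=q+c_n\,e^{-i\pi/3}q^{-1/3}+\mathcal O(q^{-1}),\tag{1}
$$
in units where $\pi T=1$, and computed the coefficients $c_n$. From numerical fits they inferred the same form for helicity $s=0,\pm1$, together with the large order behavior
$$
c_n\sim K\,(2n+|s|-1)^{4/3},\qquad K=\tfrac12\big[\sqrt\pi\,\Gamma(\tfrac74)/\Gamma(\tfrac54)\big]^{4/3}.\tag{2}
$$
They left open whether (1) holds for the other supergravity fields, and for fermions in particular.

Several further cases are understood. Arnold and Vaman had met such poles for transverse R-currents and scalars in their work on jet stopping [3]. Aniceto, Arnaudo, Ratcliffe and Spaliński recently gave an exact WKB treatment of helicity $\pm2$ [4]. Aniceto, Kovtun, Ratcliffe and Spaliński reduced the shear channel at large imaginary $q$ to an anharmonic oscillator, and developed its expansion to high order [5]. Stress-energy correlators near the lightcone were studied in ref. [6], and the exponent $1/3$ has been related to the lightcone operator product expansion [7]. The bulk calculations in these works rest on a single decoupled radial equation for each channel. We know of no corresponding result for fermions, or for massive fields whose polarizations are coupled.

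In this paper we treat all of these fields together. Let the dual operator have dimension $\Delta$. Label its independent components by $a$, and let $w_a$ be the weight of a component under boosts along $\mathbf q$. Its collinear twist is $\tau_a=\Delta+w_a$, with the sign chosen so that the components which dominate in a state moving along $\mathbf q$ have the lowest twist. We show that each component contributes exactly one tower,
$$
\omega_{a,n}(q)=q+c_n(\nu_a)\,e^{-i\pi/3}q^{-1/3}+\mathcal O(q^{-5/3}),\qquad \nu_a\equiv\tau_a-2,\tag{3}
$$
where $c_1(\nu)<c_2(\nu)<\cdots$ are the eigenvalues of
$$
\Big[-\frac{d^2}{dx^2}+x^4+\frac{\nu^2-\frac14}{x^2}\Big]\psi=2c\,\psi,\qquad \psi=\mathcal O(x^{\nu+1/2})\ \text{as }x\to0,\qquad \psi\in L^2(\mathbb R_+).\tag{4}
$$
There are no other modes at a distance $\mathcal O(q^{-1/3})$ from $\omega=q$. For the stress-energy tensor $\nu=|s|$, so (1) and (2) follow in all channels, and the $q^{-1}$ term allowed in (1) is absent.

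Two ingredients are borrowed. The infinite boost limit of the black brane is the Kaigorodov spacetime [8], whose scalar QNMs were studied in ref. [9]. In pure AdS, Metsaev showed that light-cone gauge fields of any spin obey decoupled Bessel equations [10]. We show that this decoupling survives in the Kaigorodov spacetime, and that the limit controls the black brane spectrum with the error stated in (3). The underlying physics is the polarization independence of propagation through gravitational shocks [11].

The same method gives the first correction in the 't Hooft coupling $\lambda$. For stress-energy modes of helicity $s$ we find
$$
c_n\;\to\;c_n\Big\{1-\gamma\Big[\tfrac{224}{5}\,c_nb_n+\tfrac{128}{15}(13-3s^2)-5\Big]\Big\},\qquad \gamma\equiv\tfrac18\zeta(3)\lambda^{-3/2},\tag{5}
$$
where $b_n=\langle x^2\rangle$ in the $n$th eigenstate of (4). Arnold, Szepietowski and Vaman [12] computed the leading higher derivative shift of the lowest pole for scalar fields, so the helicity $\pm2$ case overlaps with their work. To our knowledge the sound and shear results are new.

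Section II derives (3). In section III we work out the spectrum of the stress-energy multiplet, obtain the next term in the large-$q$ expansion of the stress-energy modes, and compare with published numerical data. Section IV treats finite coupling, and section V contains concluding remarks. Three appendices give details on the horizon boundary condition, the constraints, and a Weyl tensor contraction.

## II. Quasinormal mode frequencies: large-$q$ asymptotics

With the AdS radius and $\pi T$ set to unity, the black brane metric is
$$
g=z^{-2}\big[-f\,dt^2+dx_3^2+d\mathbf x_\perp^2+dz^2/f\big],\qquad f=1-z^4 .\tag{6}
$$
We start from the minimal five-dimensional field equations of table I, which describe the Kaluza-Klein modes of type IIB supergravity on $S^5$. The masses are those of ref. [13], but we only use the inequality
$$
\Delta-j-\bar j\ge2,
$$
which all these modes obey. Here $(j,\bar j)$ is the Lorentz representation of the dual operator. For the vector, gravitino and graviton, equality corresponds to a gauge field.

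| field | equation | $(j,\bar j)$ | dimension | $N$ |
|---|---|---|---|---|
| scalar | $\nabla^2\phi=m^2\phi$ | $(0,0)$ | $m^2=\Delta(\Delta-4)$ | 1 |
| spinor | $\gamma^\mu\nabla_\mu\chi=m\chi$ | $(\frac12,0)$ | $\Delta=2+\lvert m\rvert$ | 2 |
| vector | $\nabla^\mu F_{\mu\nu}=m^2A_\nu$ | $(\frac12,\frac12)$ | $m^2=(\Delta-1)(\Delta-3)$ | 4 (3) |
| two-form | $\nabla^\mu(dB)_{\mu\nu\kappa}=m^2B_{\nu\kappa}$ | $(1,0)\oplus(0,1)$ | $\Delta=2+\lvert m\rvert$ | 6 |
| gravitino | $\gamma^{\mu\nu\kappa}\nabla_\nu\chi_\kappa=-m\gamma^{\mu\kappa}\chi_\kappa$ | $(1,\frac12)$ | $\Delta=2+\lvert m\rvert$ | 6 (4) |
| graviton | Fierz-Pauli on an Einstein space | $(1,1)$ | $m^2=\Delta(\Delta-4)$ | 9 (5) |

*Table I. The fields considered. $N$ is the number of polarizations, with the gauge field value in parentheses. The two-form splits covariantly into two first order fields, one for each chirality.*

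We use the standard holographic dictionary [14]. At fixed boundary momentum the solutions, modulo gauge transformations, form a space of dimension $2N$. They are parameterized by $N$ sources and $N$ independent expectation values. The higher coefficients in the near-boundary expansion depend polynomially on the momenta and on the expansion coefficients of the metric. A QNM is an infalling solution with vanishing sources.

The components $(m_L,m_R)$ of an operator have helicity $m_L+m_R$ and weight $w=m_R-m_L$. For a conserved operator, the conservation law leaves only the component of lowest $w$ in each helicity. In all cases $\tau_a\ge2$.

### A. Scaling limit

Let $\epsilon=q^{-1/3}$ and $\eta=q^{-4/3}$, and define
$$
z=\epsilon\rho,\qquad \mathbf x_\perp=\epsilon\,\mathbf y,\qquad t=u/\epsilon,\qquad x_3-t=\epsilon^3v,\qquad \omega=q+\epsilon\,\sigma .\tag{7}
$$
Then $e^{iqx_3-i\omega t}=e^{iv-i\sigma u}$, and (6) becomes, without approximation,
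$$
g_\eta=\rho^{-2}\Big[2\,du\,dv+\eta\,dv^2+\rho^4du^2+d\mathbf y^2+\frac{d\rho^2}{1-\eta\rho^4}\Big].\tag{8}
$$
The wavenumber now enters only through $\eta$. The limit $g_0$ is the Kaigorodov metric.

The horizon recedes to infinity as $\eta\to0$, so the fate of the infalling condition needs an argument. Appendices A and B establish the following. For $\sigma$ in a small disc, there is a basis of $N$ infalling solutions whose Cauchy data at a fixed $\rho$ are analytic in $\sigma$. These data differ by $\mathcal O(\eta)$ from those of a basis of the solutions on $g_0$ which decay as $|\rho|\to\infty$ along a ray in the sector $0<\arg\rho<\pi/3$.

### B. Light-cone reduction

To solve the limiting problem, write $X^I=(\mathbf y,\rho)$ and consider
$$
g=2e^+e^-+e^Ie^I,\qquad e^+=\frac{du}{\rho},\qquad e^-=\frac{dv+\frac12H\,du}{\rho},\qquad e^I=\frac{dX^I}{\rho}.\tag{9}
$$
This is an Einstein metric when $H(\rho)$ is a linear combination of $1$ and $\rho^4$. Throughout, $\partial_v$ acts as $i$. A lower $+$ index carries weight $+1$, a lower $-$ index carries weight $-1$, and spinor components carry weight $\pm\frac12$. Any covariant action is invariant under boosts in the $(u,v)$ plane, provided $\partial_u$, $\partial_v$ and $H$ are assigned weights $1$, $-1$ and $2$.

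We write the massive fields in Stueckelberg form [15]. On an Einstein space the resulting action has at most $k$ derivatives, with $k=2$ for bosons and $k=1$ for fermions. The would-be higher derivative terms in the graviton and gravitino mass terms are commutators, which reduce to the Ricci tensor. After the usual algebraic shifts, the $k$-derivative terms are a sum of massless kinetic terms, with non-zero coefficients in our range of masses.

Now impose light-cone gauge, setting to zero every component of a gauge potential with a lower $v$ index. This fixes the gauge completely, and requires no integration. For example,
$$
\rho^2\delta h_{vv}=2i\xi^u,\qquad \rho^2\delta h_{vI}=i\xi^I+\partial_I\xi^u,\qquad \rho^2\delta h_{vu}=i\xi^v+\partial_u\xi^u+iH\xi^u-2\xi^\rho/\rho\tag{10}
$$
can be solved successively for $\xi^u$, $\xi^I$ and $\xi^v$. For form fields one simply divides by $\partial_v$, and for the gravitino one inverts $i$ plus a nilpotent matrix. The gauge parameters are thus obtained from the fields by differential operators with coefficients polynomial in $\sigma$, $H$ and $\rho^{\pm1}$. The gauge may therefore be imposed in the action.

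All surviving components have weight at least $w_0$, where $w_0=0$ for bosons and $w_0=-\frac12$ for fermions. A quadratic term containing $H$, differentiated or not, has weight at least
$$
2+2w_0-k=0 .
$$
Boost invariance requires equality. Hence $H$ appears only linearly and undifferentiated, multiplying $\partial_v^k$ and two fields of weight $w_0$. The same count shows that $\partial_u$ appears only as $\partial_u\partial_v^{k-1}$ between two such fields. A constant $H$ can be removed by shifting $v$, so these terms depend only on the combination $2\sigma+H(\rho)$.

The components of weight greater than $w_0$ are auxiliary. Terms pairing components of total weight $k$ contain only $\partial_v^k$, and are the same as for massless fields in flat space. So the usual light-cone elimination applies. The highest weight components of the graviton and gravitino impose tracelessness or $\gamma$-tracelessness, and the intermediate components are solved for algebraically. Neither step involves $\sigma$ or $H$. There remain $N$ components $\varphi$ of weight $w_0$, and $\psi\equiv\rho^{w_0-3/2}\varphi$ obeys
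$$
\mathcal P\psi=(2\sigma+H)\,\psi,\tag{11}
$$
where $\mathcal P$ is the same differential operator as in pure AdS.

Conformal symmetry determines $\mathcal P$. Set $H=0$ and allow arbitrary dependence on $u$ and $\mathbf y$, so that $i\partial_u\psi=\frac12\mathcal P\psi$. The Killing vectors
$$
S=u\,(u\partial_u+X\cdot\partial_X)-\tfrac12X^2\partial_v,\qquad D=[\partial_u,S]=2u\partial_u+X\cdot\partial_X\tag{12}
$$
commute with $\partial_v$, and hence preserve the gauge. At $u=0$, the frame rotation induced by $S$ only feeds lower weight components into higher weight ones. So $S$ acts on the initial data $\psi$ as $-\frac i2X^2$. The vector $D$ acts on a component of weight $w$ as $X\cdot\partial_X+w$, and so on $\psi$ as $X\cdot\partial_X+\frac32$. The commutator in (12) then gives
$$
[\mathcal P,X^2]=-4X\cdot\partial_X-6=[-\partial_X^2,X^2].\tag{13}
$$
Thus $\mathcal P+\partial_X^2$ commutes with $X^2$. It also commutes with $\partial_{\mathbf y}$, hence with $\mathbf y$, and hence with $\rho^2$. It must be multiplication by a matrix function of $\rho$, and $[\partial_u,D]=2\partial_u$ fixes its scaling:
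$$
\mathcal P=-\partial_X^2+A/\rho^2,\tag{14}
$$
with $A$ a constant matrix.

To find $A$, take $\sigma=H=0$ and no dependence on $\mathbf y$. Consider the source-free solution in which only the $a$th independent expectation value is non-zero. Its leading frame component scales as $\rho^\Delta$ and has weight $w_a$, so it is an eigenvector of $D$ with eigenvalue $\tau_a$. Its light-cone field is therefore $\psi=\rho^{\tau_a-3/2}n_a$ for some constant vector $n_a$. The equation $\mathcal P\psi=0$ gives
$$
An_a=(\nu_a^2-\tfrac14)\,n_a,\qquad \nu_a=\tau_a-2\ge0 .
$$
Vectors $n_a$ with equal twist are independent because the solutions are. Those with different twist have different eigenvalues. So the $n_a$ form a basis, in which (11) decouples:
$$
-\psi_a''+\Big[\frac{\nu_a^2-\frac14}{\rho^2}-H(\rho)\Big]\psi_a=2\sigma\,\psi_a .\tag{15}
$$
For $H=0$ this is the equation of ref. [10].

The boundary condition also decouples. For general $\sigma$ and $H\propto\rho^4$, both the near-boundary expansion and the passage to light-cone gauge are polynomial in $\sigma$ and in the coefficient of $H$. Covariance under $D$ allows these to enter only as $\sigma\rho^2$ and $H\rho^2$. The source-free solutions are therefore $\psi=\rho^{\nu_a+1/2}[n_a+\mathcal O(\rho^2)]$. They span the same $N$-dimensional space as the regular solutions of (15).

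### C. Matching

Set $H=\rho^4$. The solution of (15) which decays in the sector $0<\arg\rho<\pi/3$ behaves as a power of $\rho$ times $e^{i\rho^3/3}$. Let $Q_a(\sigma)$ be its Wronskian with the regular solution. The substitution
$$
\rho=e^{i\pi/6}x,\qquad \sigma=e^{-i\pi/3}c
$$
turns (15) into the self-adjoint problem (4). Hence the zeros of $Q_a$ are simple, and lie at $\sigma=c_n(\nu_a)e^{-i\pi/3}$.

Let $\mathcal J(\sigma,\eta)$ be the $N\times N$ matrix of sources of the infalling basis of section II A. The QNMs are the zeros of $\det\mathcal J$. Sources are linear functions of the Cauchy data, analytic in $\sigma$ and $\eta$, because the near-boundary exponents depend on neither parameter. At $\eta=0$, the sources and the Wronskians with the regular solutions are two linear maps of rank $N$ with the same kernel. Therefore
$$
\mathcal J(\sigma,\eta)=M(\sigma)\,\mathrm{diag}\big[Q_a(\sigma)\big]\,M'(\sigma)+\mathcal O(\eta),\tag{16}
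$$
with $M$ and $M'$ analytic and invertible.

By Rouché's theorem, $\det\mathcal J$ has the same number of zeros as $\prod_aQ_a$ in a small disc. At any such zero, (16) forces some $Q_a(\sigma)$ to be $\mathcal O(\eta)$. Since the zeros of each $Q_a$ are simple, $\sigma$ lies within $\mathcal O(\eta)$ of one of them. This holds even when several towers coincide.

To summarize, fix a field of table I and a bounded open set $U\subset\mathbb C$ whose boundary avoids the points $c_n(\nu_a)e^{-i\pi/3}$. For all sufficiently large $q$, the quasinormal frequencies with $(\omega-q)q^{1/3}\in U$, counted with multiplicity, correspond one-to-one to the pairs $(a,n)$ with $c_n(\nu_a)e^{-i\pi/3}\in U$. They are given by (3). The correspondence respects helicity, which commutes with every step above.

## III. Spectrum of the stress-energy multiplet

### A. Bosons and fermions

Table II lists the towers of the stress-energy multiplet.

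| operator | $\Delta$ | $SU(4)$ | values of $\nu$ |
|---|---|---|---|
| scalar | 2 | $\mathbf{20}'$ | 0 |
| scalar | 3 | $\mathbf{10}$ + c.c. | 1 |
| scalar | 4 | $\mathbf 1$ + c.c. | 2 |
| spinor | 5/2 | $\mathbf{20}$ + c.c. | 0, 1 |
| spinor | 7/2 | $\mathbf 4$ + c.c. | 1, 2 |
| self-dual two-form | 3 | $\mathbf 6$ + c.c. | 0, 1, 2 |
| R-current | 3 | $\mathbf{15}$ | 0, 1, 1 |
| supercurrent | 7/2 | $\mathbf 4$ + c.c. | 0, 1, 1, 2 |
| stress-energy | 4 | $\mathbf 1$ | 0, 1, 1, 2, 2 |

*Table II. Values of the index $\nu$, one for each independent component.*

There are 48, 64 and 16 bosonic towers with $\nu=0$, 1 and 2, and exactly as many fermionic ones. Although temperature breaks supersymmetry, the hard spectrum is degenerate between bosons and fermions at order $q^{-1/3}$. This is a check on (3), since the Kaigorodov background preserves some supersymmetry [8] and we made no use of that fact.

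The levels of (4) increase with $\nu$. So, among the modes (3), the lowest twist-two modes are the least damped. The sound mode shares its asymptotic damping rate with 95 other modes, half of the total being fermionic.

Massive fields give new patterns. A massive graviton, for example, has three towers of helicity 0, with $\nu=\Delta-4,\ \Delta-2,\ \Delta$. It has two towers for each of helicity $\pm1$, with $\nu=\Delta-3,\ \Delta-1$, and one for each of helicity $\pm2$, with $\nu=\Delta-2$.

For integer $\nu$, eq. (4) is the two-dimensional quartic oscillator with angular momentum $\nu$. Its known levels [16] give
$$
c_1(0)=1.17241,\qquad c_1(1)=2.69711,\qquad c_1(2)=4.46404.\tag{17}
$$
The extrapolated sound and shear values in ref. [2] are $1.17236$ and $2.69717$, and the helicity $\pm2$ value there is $4.464041$.

For $n\gg1$, the Bessel-Airy matching in appendix D of ref. [2] applies with $J_2$ replaced by $J_\nu$. It gives $\int_0^{(2c)^{1/4}}\sqrt{2c-x^4}\,dx=\pi\big(n+\frac{\nu-1}2\big)+\mathcal O(1/n)$, or
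$$
c_n(\nu)=K\,(2n+\nu-1)^{4/3}\big[1+\mathcal O(n^{-2})\big].\tag{18}
$$
This establishes (2) and extends it to every field.

### B. Subleading behavior

We will need moments in an eigenstate of (4). The standard hypervirial relation is
$$
(2p+4)\langle x^{p+3}\rangle=4p\,c\,\langle x^{p-1}\rangle+\tfrac12(p-1)\big[(p-1)^2-4\nu^2\big]\langle x^{p-3}\rangle .\tag{19}
$$
With $b=\langle x^2\rangle$, the cases $p=1,3,5,7$ give
$$
\langle x^4\rangle=\tfrac23c,\qquad \langle x^8\rangle=\tfrac{20}{21}c^2+\tfrac47(4-\nu^2)\,b,\qquad \langle x^{10}\rangle=\tfrac{28}{15}c^2b+\tfrac{16}{45}(13-3\nu^2)\,c .\tag{20}
$$

The Kodama-Ishibashi master field [17] of helicity $s$ obeys $-(f\partial_z)^2\Psi+V\Psi=\omega^2\Psi$, with
$$
V=f\Big[q^2+\frac{s^2-\frac14}{z^2}+\big(3s^2-\tfrac{39}4\big)z^2+\mathcal O(q^{-2})\Big].\tag{21}
$$
The remainder is present only for $s=0$, and is uniform in $z$. Vanishing sources correspond to $\Psi=\mathcal O(z^{|s|+1/2})$ [18]. The limit of (21) confirms $\nu=|s|$ independently of section II B.

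Let $\delta=e^{-i\pi/3}\eta$ and $\omega=q+e^{-i\pi/3}\epsilon\,C$. On the rotated ray $f=1+\delta x^4$. Introduce $\xi$ by $d\xi=dx/f$, so that $x=\xi+\frac15\delta\,\xi^5+\mathcal O(\delta^2)$. Through first order in $\delta$, the master equation is
$$
\Big[-\partial_\xi^2+\xi^4+\frac{s^2-\frac14}{\xi^2}+\delta\Big(\tfrac45\xi^8+\tfrac{12}5(4-s^2)\,\xi^2\Big)\Big]\Psi=(2C+\delta\,C^2)\,\Psi .\tag{22}
$$
The estimate of appendix A justifies expanding in $\delta$. First order perturbation theory and (20) then yield
$$
\omega_n=q+c_ne^{-i\pi/3}q^{-1/3}+d_ne^{-2\pi i/3}q^{-5/3}+\mathcal O(q^{-3}),\qquad d_n=-\tfrac5{42}c_n^2+\tfrac{10}7(4-s^2)\,b_n .\tag{23}
$$
Expansions of this kind for helicity $\pm2$ and $\pm1$ are the subject of refs. [4, 5]. Eq. (23) includes the sound channel.

One may compare (23) with the frequencies tabulated in ref. [2]. The quantity $-\frac2{\sqrt3}\,q^{5/3}\,\mathrm{Im}[e^{i\pi/3}(\omega_1-q)]$ equals $d_1+\mathcal O(q^{-4/3})$. The tabulated frequencies give the following values, where the last column is a linear extrapolation in $q^{-4/3}$.

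| helicity | $q=20$ | $q=40$ | $q\to\infty$ |
|---|---|---|---|
| $\pm2$ | $-2.315$ | $-2.347$ | $-2.37$ |
| $\pm1$ | $3.899$ | $3.938$ | $3.96$ |
| $0$ | $3.742$ | $3.630$ | $3.56$ |

For helicity $\pm2$, eq. (23) predicts $d_1=-2.372$, in agreement. The other two rows give the estimates $b_1\approx1.13$ for shear and $b_1\approx0.65$ for sound.

## IV. Hard excitations at finite coupling

Through order $\lambda^{-3/2}$, metric perturbations are governed by the five-dimensional Lagrangian $\sqrt{-g}\,(R+12+\gamma W)$, where [19, 20]
$$
W=C^{hmnk}C_{pmnq}\,C_h{}^{rsp}C^q{}_{rsk}+\tfrac12C^{hkmn}C_{pqmn}\,C_h{}^{rsp}C^q{}_{rsk}\tag{24}
$$
and $C$ is the Weyl tensor. We expand first in $\gamma$ and then take $q\to\infty$ at fixed $n$.

The $\mathcal O(\gamma)$ shift of a simple QNM is a ratio of two radial integrals. They are the $\mathcal O(\gamma)$ part of the quadratic action and the $\sigma$-derivative of its Einstein part. Both are evaluated between the unperturbed mode and its image under $(u,v)\to(-u,-v)$, and may be taken along the contour of appendix A. There the mode decays exponentially in the variable $\zeta$, uniformly in $q$. The remaining factors are powers of $\rho$, functions analytic in $z^4=\eta\rho^4$, and fixed powers of $1/f=\mathcal O(e^{4|\zeta|/q})$. So we may set $\eta=0$ under the integrals, with an error $\mathcal O(\eta)$.

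The first effect of $\gamma$ is on the background. The corrections to the metric are functions of $z^4$ [19], and only the $z^4$ term fixed by the energy density survives the limit (7). At fixed $T$ the energy density is multiplied by $1+15\gamma$ [19], while $W$ does not alter its relation to that term. The limiting metric is therefore (9) with $H=(1+15\gamma)\rho^4$.

The second effect is the term in $W$ quadratic in the fluctuation. The only non-zero frame components of the background Weyl tensor are $\mathcal E_{IJ}=C_{+I+J}$, of weight 2. No Weyl component has weight below $-2$. A boost invariant quartic monomial therefore contains at most two background factors. If it contains two, the other factors must both be $\mathcal F_{IJ}=\delta C_{-I-J}$. Appendix C evaluates the contraction:
$$
W^{(2)}=2\,\mathrm{tr}\,\mathcal E^2\;\mathrm{tr}\,\mathcal F^2 .\tag{25}
$$

In light-cone gauge the five propagating fields are $\delta g_{IJ}=h_{IJ}/\rho^2$, with $h_{IJ}$ traceless. Conformal invariance of the Weyl tensor reduces $\mathcal E$ and $\mathcal F$ to flat space plane wave curvatures:
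$$
\mathcal E_{IJ}=-\tfrac12\rho^2\big(\partial_I\partial_J-\tfrac13\delta_{IJ}\partial_X^2\big)\rho^4=\rho^4\,\mathrm{diag}(2,2,-4),\qquad \mathcal F_{IJ}=-\tfrac12\rho^2\,\partial_v^2h_{IJ}.\tag{26}
$$
Since $\sqrt{-g}=\rho^{-5}$, the Lagrangian gains the term $12\gamma\rho^7h_{IJ}h_{IJ}$. The part of the Einstein Lagrangian which depends on $\sigma$ is $\frac14\rho^{-3}(2\sigma+H)h_{IJ}h_{IJ}$. So, for every helicity, the whole correction is the replacement $H\to(1+15\gamma)\rho^4+48\gamma\rho^{10}$ in (15). On the rotated ray, it amounts to
$$
x^4\;\to\;x^4+\gamma\,\big(15\,x^4-48\,x^{10}\big)\tag{27}
$$
in (4), with the $\gamma$ term treated to first order.

The perturbation is real, so the phase $-\pi/3$ is unchanged. The coefficient shifts by
$$
\delta c_n=\tfrac12\gamma\,\big[15\langle x^4\rangle-48\langle x^{10}\rangle\big],\tag{28}
$$
and inserting (20) gives (5).

This shift is always negative. The inequality $x^4\ge x^2-\frac14$ and the radial harmonic oscillator spectrum give $2c_n\ge\frac74$, so $\langle x^4\rangle\ge\frac7{12}$. By Jensen's inequality,
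$$
48\langle x^{10}\rangle\ge48\langle x^4\rangle^{5/2}\ge48\,(\tfrac7{12})^{3/2}\langle x^4\rangle>15\langle x^4\rangle .
$$
Hence reducing the coupling from infinity lengthens the lifetime of each hard stress-energy mode. With the estimates of $b_1$ from section III B, the lowest modes have
$$
c_1^{\rm sound}\approx1.172\,\big(1-21\,\lambda^{-3/2}\big),\qquad c_1^{\rm shear}\approx2.697\,\big(1-33\,\lambda^{-3/2}\big).\tag{29}
$$

## V. Discussion

The $q^{-1/3}$ damping law, with its phase $-\pi/3$, holds for every field of table I. Spin and statistics enter only through the collinear twist. A hard excitation sees the plasma as a plane wave, and boost invariance allows a two-derivative theory only one coupling to such a wave. The first string correction preserves this structure for the graviton, adding a potential which is the same for all five polarizations.

Our results concern a fixed field and fixed mode number as $q\to\infty$. We have not obtained estimates uniform in $n$ or $\Delta$. Nor do we constrain modes outside the window $\omega-q=\mathcal O(q^{-1/3})$, such as the purely damped shear mode.

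The finite coupling correction was derived only for the stress-energy tensor. The supersymmetry of the Kaigorodov background suggests that (5), with $|s|$ replaced by $\nu$, holds throughout table II. We have not shown this.

## Appendix A: The infalling condition at large $q$

Let $\Psi$ be a tensor or tensor-spinor with $r$ components obeying $\nabla^2\Psi=\mathcal R\Psi$, where the matrix $\mathcal R$ is built from the curvature and constants. Constraints are deferred to appendix B, and $\sigma$ ranges over a bounded set.

In a static frame, the terms which couple polarizations are not small near the boundary. We therefore boost the frame by an amount depending on $z$:
$$
\theta^+=z\,(dx_3+\sqrt f\,dt)=\rho\,\big[\eta\,dv+(1+\sqrt f)\,du\big],\qquad
\theta^-=\frac{dx_3-\sqrt f\,dt}{z^3}=\frac{dv}{\rho^3}+\frac{\rho\,du}{1+\sqrt f}.\tag{A1}
$$
With $\theta^i=dy^i/\rho$ and $\theta^\rho=d\rho/(\rho\sqrt f)$, the metric is $\theta^+\theta^-+\theta^i\theta^i+\theta^\rho\theta^\rho$. This frame is regular at $\eta=0$. It obeys $d\theta^\rho=0$ and
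$$
\begin{aligned}
\sqrt f\,d\theta^+&=\theta^\rho\wedge\big[f\theta^+-z^4(\theta^+-z^4\theta^-)\big],\\
\sqrt f\,d\theta^-&=\theta^\rho\wedge\big[-3f\theta^-+\theta^+-z^4\theta^-\big],\\
\sqrt f\,d\theta^i&=-f\,\theta^\rho\wedge\theta^i .
\end{aligned}\tag{A2}
$$
So $\sqrt f$ times the connection coefficients, and $f$ times the curvature components, are polynomials in $z^4$. The momentum $dv-\sigma\,du=p_+\theta^++p_-\theta^-$ has components
$$
\sqrt f\,p_+=-\frac{\rho^3}{2(1+\sqrt f)}-\frac{\sigma}{2\rho},\qquad \sqrt f\,p_-=\tfrac12\rho^3\big(1+\sqrt f+\eta\sigma\big),\tag{A3}
$$
and $-4fp_+p_-=\rho^6+(2\sigma+\eta\sigma^2)\rho^2$.

Define $\zeta=q\int_0^zz'^2dz'/f$, so that $f\rho\,\partial_\rho=\rho^3\partial_\zeta$. Multiplying the wave equation by $f/\rho^6$ gives
$$
\partial_\zeta^2\Psi+\Psi=F,\qquad F\equiv\rho^{-3}\big(\mathcal A\,\partial_\zeta\Psi+\mathcal B\,\Psi\big).\tag{A4}
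$$
The matrices $\mathcal A$ and $\mathcal B$ are polynomial in $z^4$, $\sqrt f$, $(1+\sqrt f)^{-1}$, $\rho^{-1}$, $\sigma$ and $\eta$.

We solve (A4) on the ray $\arg\zeta=\vartheta$, for a small fixed $\vartheta>0$. The functions $(\zeta/q)^{1/3}$, $\zeta/q$ and $e^{-4\zeta/q}$ are holomorphic coordinates near $z=0$, along $0<z<1$, and near $z=1$, respectively. The ray therefore corresponds to a $q$-independent path in the $z$ plane. This path leaves the origin at angle $\vartheta/3$, stays close to the real segment, and spirals into $z=1$.

Along the path $z$, $\sqrt f$ and $(1+\sqrt f)^{-1}$ are bounded, and $|\rho|^3\ge\text{const}\times\min(|\zeta|,q)$. For $|\zeta|\ge R$ and $q\ge R$, the coefficients in $F$ are thus $\mathcal O(1/R)$.

Let $Y_\pm=\partial_\zeta\Psi\pm i\Psi$ and $\zeta_0=Re^{i\vartheta}$. The bounded solutions on the ray are exactly the bounded solutions of
$$
Y_+(\zeta)=e^{i(\zeta-\zeta_0)}\alpha+\int_{\zeta_0}^\zeta e^{i(\zeta-\zeta')}F\,d\zeta',\qquad
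Y_-(\zeta)=-\int_\zeta^\infty e^{-i(\zeta-\zeta')}F\,d\zeta',\tag{A5}
$$
with $\alpha\in\mathbb C^r$. Both kernels have modulus $e^{-|\zeta-\zeta'|\sin\vartheta}$. For large fixed $R$, the integral operator is a contraction in the supremum norm, and also in the norm weighted by $e^{\frac12|\zeta|\sin\vartheta}$. This is the usual stability of an exponential dichotomy [21]. The bounded solutions therefore form an $r$-dimensional space, depend analytically on $\sigma$, and are $\mathcal O(e^{-\frac12|\zeta|\sin\vartheta})$ uniformly in $\eta$. The argument includes $\eta=0$, where $\zeta=\rho^3/3$.

Near $z=0$, both $z^4$ and $\rho/(3\zeta)^{1/3}$ are analytic in $\eta\zeta^{4/3}$. The coefficients in $F$ thus differ from their $\eta=0$ values by $\mathcal O(\eta|\zeta|^{4/3})$. When $\eta|\zeta|^{4/3}$ is not small, the same bound holds because the coefficients are bounded. The exponential decay absorbs the power of $|\zeta|$, so the solution of (A5) differs from its $\eta=0$ limit by $\mathcal O(\eta)$. Retaining further Taylor coefficients gives, in the same way, an expansion to any finite order in $\eta$.

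It remains to identify these solutions with the infalling ones. In infalling coordinates, and in a frame smooth on the future horizon, the equation takes the form
$$
f\Psi''+\big[2i\omega+M_1(z)\big]\Psi'+M_0(z)\Psi=0 ,
$$
with $M_0$ and $M_1$ analytic at $z=1$ and $M_1$ independent of $\omega$ and $q$. The Frobenius recursion inverts the matrices $-4l+2i\omega+M_1(1)$, for $l=0,1,\ldots$. These are non-singular when $\mathrm{Re}\,\omega$ is large, so exactly $r$ independent solutions are analytic at the horizon.

In the frame (A1), such solutions are bounded by $|e^{i\omega\zeta/q}|$ times a fixed power of $|f|^{-1}$, and $f\sim e^{-4\zeta/q}$. For large $q$ they decay along the ray. Since both spaces have dimension $r$, the infalling and bounded solutions coincide.

## Appendix B: Constraints and gauge transformations

In a covariant gauge, each field obeys an unconstrained equation of the type treated in appendix A, or a Dirac equation whose square is of that type. Call its solution space $V_2$. The constraints define a map $\mathcal C:V_2\to V_3$, and the residual gauge transformations define a map $\mathcal G:V_1\to V_2$. On an Einstein space, $V_1$ and $V_3$ are again solution spaces of such equations. The physical solutions are $\ker\mathcal C/\mathrm{im}\,\mathcal G$.

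| field | $\dim V_2$ | $\mathcal C$ | $\dim V_3$ | $\dim V_1$ |
|---|---|---|---|---|
| vector | 10 | $\nabla^\mu A_\mu$ | 2 | 0 (2) |
| two-form | 20 | $\nabla^\mu B_{\mu\nu}$ | 8 | 0 |
| gravitino | 20 | $\gamma^\mu\chi_\mu$ | 8 | 0 (4) |
| massive graviton, traceless $h$ | 28 | $\nabla^\mu h_{\mu\nu}$ | 10 | 0 |
| massless graviton | 30 | $\nabla^\mu(h_{\mu\nu}-\frac12g_{\mu\nu}h)$ | 10 | 10 |

*Table III. Covariant descriptions. Values in parentheses refer to gauge fields. For the gravitino, $\gamma^\mu\chi_\mu$ obeys a second order equation, and its vanishing implies $\nabla^\mu\chi_\mu=0$.*

In every row,
$$
\dim V_2-\dim V_3-\dim V_1=2N.\tag{B1}
$$
Each $V_i$ has an infalling subspace $V_i^{\rm in}$ of half its dimension, which tends to the decaying subspace on $g_0$ with error $\mathcal O(\eta)$. For second order equations this is the result of appendix A.

For a Dirac equation, apply the projector $(m+\gamma^\mu\nabla_\mu)/2m$ to the solutions of its square. The projector is analytic in $\sigma$ and $\eta$, and preserves both horizon regularity and decay. Half of the resulting solutions are infalling, because the horizon exponents are controlled by the traceless matrix $\gamma^0\gamma^\rho$. For the two-form, $V_3$ is the space of Proca solutions, which is covered by the first row.

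The maps $\mathcal C$ and $\mathcal G$ are covariant differential operators. They preserve the subspaces $V_i^{\rm in}$, and act on Cauchy data analytically in $\sigma$ and $\eta$. We must check that their ranks do not jump at $\eta=0$.

At $\eta=0$, the explicit inversion in section II B shows that $\mathcal G$ is injective. It also shows that a decaying pure gauge solution has a decaying gauge parameter. An element of $\ker\mathcal C\cap V_2^{\rm in}$ has decaying light-cone fields, and by (15) these form a space of dimension $N$. Hence
$$
\dim\big(\ker\mathcal C\cap V_2^{\rm in}\big)\le N+\dim V_1^{\rm in}=\dim V_2^{\rm in}-\dim V_3^{\rm in}.\tag{B2}
$$
The rank-nullity theorem gives the opposite inequality. So equality holds, and $\mathcal C$ maps $V_2^{\rm in}$ onto $V_3^{\rm in}$.

Surjectivity and injectivity persist for small $\eta$, and the dimension of $\mathrm{im}\,\mathcal G\cap V_2^{\rm in}$ cannot increase. The quotient $(\ker\mathcal C\cap V_2^{\rm in})/\mathcal GV_1^{\rm in}$ therefore embeds in the physical solutions and has dimension $N$. Locally in $\sigma$, it has an analytic basis within $\mathcal O(\eta)$ of its limit.

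Finally, any solution regular on the future horizon can be brought to the covariant gauge by a regular gauge transformation. The non-singular Frobenius recursion of appendix A also solves the inhomogeneous equation for the gauge parameter. So the quotient contains all infalling physical solutions, which completes the statement made in section II A.

## Appendix C: The quartic Weyl invariant

Let $a=e^+$ and $b=e^-$, so that $a\cdot b=1$ and $a^2=b^2=0$. The relevant tensor is
$$
C_{hmnk}=a_ha_n\mathcal E_{mk}+a_ma_k\mathcal E_{hn}-a_ha_k\mathcal E_{mn}-a_ma_n\mathcal E_{hk}+(a\to b,\ \mathcal E\to\mathcal F).
$$
Define $P_{hk,pq}=C_{hmnk}C_p{}^{mn}{}_q$ and $Q_{hk,pq}=\frac12C_{hkmn}C_{pq}{}^{mn}$. Then $W=(P+Q)^{hk,pq}P_{hp,qk}$. Direct contraction gives
$$
\begin{aligned}
P_{hk,pq}={}&a_ha_ka_pa_q\,\mathrm{tr}\,\mathcal E^2+a_ha_kb_pb_q\,\mathrm{tr}\,\mathcal{EF}+a_hb_p(\mathcal{EF})_{kq}+a_kb_q(\mathcal{EF})_{hp}+\mathcal E_{hk}\mathcal F_{pq}+(\leftrightarrow),\\
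Q_{hk,pq}={}&a_hb_p(\mathcal{EF})_{kq}+a_kb_q(\mathcal{EF})_{hp}-a_hb_q(\mathcal{EF})_{kp}-a_kb_p(\mathcal{EF})_{hq}+(\leftrightarrow),
\end{aligned}
$$
where $(\leftrightarrow)$ repeats the preceding terms with $a\leftrightarrow b$ and $\mathcal E\leftrightarrow\mathcal F$.

A contraction is non-zero only if each $a$ meets a $b$ and each transverse index meets another. In $P^{hk,pq}P_{hp,qk}$, the $aaaa$ and $bbbb$ terms give $2\,\mathrm{tr}\,\mathcal E^2\,\mathrm{tr}\,\mathcal F^2$. The purely transverse terms give $4\,\mathrm{tr}\,\mathcal E^2\mathcal F^2$, and no other terms contribute. In $Q^{hk,pq}P_{hp,qk}$, only the four terms of $Q$ with a minus sign contribute, each giving $-\mathrm{tr}\,\mathcal E^2\mathcal F^2$. The single traces cancel, leaving (25).
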